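# A short proof of the Brienza–Fino classification of SKT Lie algebras with codimension two nilradical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brienza and Fino showed that exactly two six-dimensional unimodular solvable Lie algebras with nilradical of codimension two admit an SKT structure. We give a short proof that uses no classification tables and solves no equations in structure constants. The key observation is that on a six-dimensional unimodular SKT Lie algebra, the $(1,1)$-form $d(\alpha\circ J)$ has rank at most one for every closed real $1$-form $\alpha$. We also give a short self-contained proof of their structure theorem for $J$-invariant nilradicals.

## 1. Introduction

A Hermitian structure $(J,\langle\cdot,\cdot\rangle)$ on a real Lie algebra of dimension $2n$ has fundamental form $\omega=\langle J\cdot,\cdot\rangle$. It is *SKT* if $\partial\bar\partial\omega=0$, and *balanced* if $d\omega^{n-1}=0$. Consider the following semidirect products of abelian Lie algebras:

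$$
\begin{aligned}
\mathfrak g_1&=\mathbb R^2\ltimes\mathbb C^2, & (s,t)\cdot(z,w)&=(isz,\ itw),\\
\mathfrak g_2&=\big(\mathbb R^2\ltimes(\mathbb R\oplus\mathbb C)\big)\oplus\mathbb R, & (s,t)\cdot(r,z)&=(2sr,\ (-s+it)z).
\end{aligned}
$$

With $s=f^5$ and $t=f^6$, their names and structure equations $(df^1,\dots,df^6)$ in [BF] are

$$
\begin{aligned}
\mathfrak g_1&=\tau_{3,0}\times\tau_{3,0}=(-f^{25},\,f^{15},\,-f^{46},\,f^{36},\,0,\,0),\\
\mathfrak g_2&=\mathfrak g_{5.35}^{-2,0}\oplus\mathbb R=(2f^{15},\,-f^{25}-f^{36},\,-f^{35}+f^{26},\,0,\,0,\,0).
\end{aligned}
$$

Our main purpose is to reprove the classification theorem.

**Theorem A** ([BF, Theorem 4.1]). *A six-dimensional unimodular solvable Lie algebra $\mathfrak g$ with nilradical $\mathfrak h$ of codimension two admits an SKT structure if and only if $\mathfrak g\cong\mathfrak g_1$ or $\mathfrak g\cong\mathfrak g_2$. In particular, $\mathfrak h$ is then abelian. SKT structures are obtained by making $f_1,\dots,f_6$ orthonormal and setting*

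$$
\begin{aligned}
&Jf_1=f_2,\quad Jf_3=f_4,\quad Jf_5=f_6&&\text{on }\mathfrak g_1,\\
&Jf_1=f_5,\quad Jf_2=f_3,\quad Jf_4=f_6&&\text{on }\mathfrak g_2.
\end{aligned}
$$

We also reprove the other principal result of [BF], which holds in every dimension.

**Theorem B** ([BF, Theorem 2.1]). *Let $\mathfrak g$ be an almost Hermitian solvable Lie algebra whose nilradical $\mathfrak h$ is $J$-invariant and of codimension two. Let $U,JU$ be an orthonormal basis of $\mathfrak h^\perp$, and put $A=\operatorname{ad}U|_{\mathfrak h}$ and $B=\operatorname{ad}JU|_{\mathfrak h}$.*

1. *$J$ is integrable if and only if $J_{\mathfrak h}$ is integrable and $[J_{\mathfrak h},A]J_{\mathfrak h}+[J_{\mathfrak h},B]=0$.*
2. *If $J$ is integrable, then $\mathfrak g$ is Chern–Ricci flat.*
3. *If $J$ is integrable, $\mathfrak g$ is unimodular and $[U,JU]=0$, then $\mathfrak g$ is balanced if and only if $\mathfrak h$ is balanced.*
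4. *If $\mathfrak g$ is SKT, then $\mathfrak h$ is at most two-step nilpotent, and the restrictions of $A$ and $B$ to the centre of $\mathfrak h$ are skew-symmetric and commute with $J$.*

### Previous work

The only earlier proof of Theorem A that I know is the one in [BF]. It separates the cases $J\mathfrak h=\mathfrak h$ and $J\mathfrak h\ne\mathfrak h$ and runs through the four-dimensional nilpotent Lie algebras, giving eight branches. One branch is referred to the Freibert–Swann classification of two-step solvable SKT algebras [FS1, FS2], and another to tables of six-dimensional solvable algebras. The other six require computations with structure constants.

The proof of Theorem B(4) in [BF] combines a block-matrix computation with two theorems on nilpotent SKT algebras: their centre is $J$-invariant (Enrietti–Fino–Vezzoni [EFV]), and they are at most two-step (Arroyo–Nicolini [AN]).

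Related structure results assume an abelian ideal of codimension two (Guo–Zheng [GZ]) or two-step solvability (Fusi–Gentili [FG]). In Theorem A both properties are conclusions.

### What is new

The statements are due to Brienza and Fino. The contribution here is the proofs.

* Lemma 1 replaces the six branches of the case $J\mathfrak h\neq\mathfrak h$ by one argument. It produces a zero weight, after which the weights determine the algebra. We do not even need the list of four-dimensional nilpotent algebras.
* In Lemma 2, the trace of the SKT equation is read directly as a sum of squares. A second trace replaces the block-matrix computation.
* Lemma 2 also gives a short joint proof of the theorems of [EFV] and [AN], so neither is assumed. Theorem A does not need them.

Sections 2–4 prove Theorem A, and Section 5 proves Theorem B. Borrowed ideas are credited where they occur.

## 2. Conventions and standard facts

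The structure $J$ is integrable when
$$N(x,y)=[x,y]+J[Jx,y]+J[x,Jy]-[Jx,Jy]$$
vanishes. For $A=\operatorname{ad}u$ and $B=\operatorname{ad}Ju$,
$$N(u,\cdot)=[J,A]J+[J,B].\tag{1}$$
The SKT condition is equivalent to $dc=0$, where
$$c(x,y,z)=d\omega(Jx,Jy,Jz)=-\langle[Jx,Jy],z\rangle-\langle[Jy,Jz],x\rangle-\langle[Jz,Jx],y\rangle.\tag{2}$$
It passes to $J$-invariant subalgebras by restriction. The definition of $d$ gives
$$dc(x,Jx,y,Jy)=-c([x,Jx],y,Jy)-c([y,Jy],x,Jx)+\sum c([x',y'],Jx',Jy'),\tag{3}$$
where the sum is over $x'\in\{x,Jx\}$ and $y'\in\{y,Jy\}$.

We use two textbook facts.

* On a unimodular Lie algebra, every exact form of top degree is zero.
* By Lie's theorem, a solvable Lie algebra $\mathfrak g$ acts on the complexification of any ideal $V$ by triangular matrices. The diagonal entries are linear maps $\mathfrak g\to\mathbb C$, called the *weights on $V$* and counted with multiplicity. They vanish on $[\mathfrak g,\mathfrak g]$ and are permuted by conjugation. The nilradical is the common kernel of the weights on $\mathfrak g$, so it contains $[\mathfrak g,\mathfrak g]$.

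## 3. Three lemmas

**Lemma 1.** *On a six-dimensional unimodular SKT Lie algebra, every two-dimensional space $E$ of closed real $1$-forms contains some $\alpha\neq0$ such that $\alpha\circ J$ is closed.*

*Proof.* For $\alpha\in E$ put $\eta=d(\alpha\circ J)$ and $\varphi=\alpha-i\,\alpha\circ J$. Then $\varphi$ has type $(1,0)$ and $\eta=i\,d\varphi=-i\,d\bar\varphi$. So the closed real form $\eta$ has type $(1,1)$, and $\gamma=\varphi\wedge\bar\varphi$ satisfies
$$\partial\bar\partial\gamma=\partial(-i\eta\wedge\bar\varphi)=\eta^2.$$
Since $\partial\bar\partial\omega=0$ and exact $6$-forms vanish,
$$\omega\wedge\eta^2=d(\omega\wedge\bar\partial\gamma+\partial\omega\wedge\gamma)=0,\qquad \eta^3=d\big((\alpha\circ J)\wedge\eta^2\big)=0.$$
The eigenvalues $a_1,a_2,a_3$ of $\eta$ relative to $\omega$ therefore satisfy
$$a_1a_2+a_1a_3+a_2a_3=0,\qquad a_1a_2a_3=0.$$
Hence $\eta$ has rank at most one as a Hermitian form.

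A sum of two non-proportional Hermitian forms of rank one has rank two. So the linear map $\alpha\mapsto\eta$ on $E$ has image of dimension at most one, and its kernel is nonzero. ∎

Pairing $\omega$ with $\partial\bar\partial$-exact forms is a standard source of obstructions to SKT metrics; see for example [ST, §3]. Here it is combined with $\eta^3=0$ to bound the rank.

**Lemma 2.**

(a) *Let $A,B$ be commuting real-linear endomorphisms of a Hermitian vector space, with $[J,A]J+[J,B]=0$. If $JA$ is symmetric, then $A$ commutes with $J$ and is skew-symmetric.*

(b) *Let $\mathfrak g$ be SKT, and let $\mathfrak h\supset[\mathfrak g,\mathfrak g]$ be a $J$-invariant ideal whose centre $\mathfrak z$ is $J$-invariant. Then $\mathfrak g$ acts on $\mathfrak z$ by commuting skew-symmetric maps that commute with $J$.*

*Proof.* (a) Put $K=[J,A]$. It is symmetric, because $JA$ and $AJ=J^{-1}(JA)J$ are. Also $JK=-KJ$ and $KJ=[B,J]$. Thus
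$$\|K\|^2=\operatorname{tr}(JAK-AJK)=2\operatorname{tr}(AKJ)=2\operatorname{tr}(A[B,J])=2\operatorname{tr}(J[A,B])=0.$$
So $K=0$. Transposing $A=-J(JA)$ now gives $A^t=JAJ=-A$.

(b) The centre $\mathfrak z$ is an ideal of $\mathfrak g$. The maps $\operatorname{ad}u|_{\mathfrak z}$ commute because $[\mathfrak g,\mathfrak g]\subset\mathfrak h$. Fix $u\in\mathfrak g$, and put $A=\operatorname{ad}u|_{\mathfrak z}$ and $B=\operatorname{ad}Ju|_{\mathfrak z}$.

Apply (3) with $x=u$ and $y\in\mathfrak z$. By (2), its first two terms vanish, and
$$c([u,y],Ju,Jy)=\langle(JA)^2y,y\rangle-|JAy|^2.$$
Replacing $u$ by $Ju$ replaces $A$ by $B$. Sum (3) over $y$ in an orthonormal basis of $\mathfrak z$, and use $\operatorname{tr}M^2-\|M\|^2=-\frac12\|M-M^t\|^2$. The result is
$$0=\|JA-(JA)^t\|^2+\|JB-(JB)^t\|^2.$$
So $JA$ is symmetric, and (a) applies by (1). ∎

The idea of tracing $dc(u,Ju,y,Jy)$ over the centre is from [AN] and is also used in [BF]. The trace identity in (a) appears, for the adjoint representation, in [FG, §2]. The last lemma is the standard splitting by a generic element.

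**Lemma 3.** *Let $\mathfrak g$ be solvable, and let $V\supset[\mathfrak g,\mathfrak g]$ be an ideal on which the weights are nonzero and distinct. Then $\mathfrak g=\mathfrak a\ltimes V$, where $\mathfrak a$ is abelian and acts diagonally on $V_{\mathbb C}$. If no sum of two distinct weights on $V$ is a weight on $V$, then $V$ is abelian.*

*Proof.* Choose $x\in\mathfrak g$ at which these weights take distinct nonzero values. Then $\operatorname{ad}x$ maps $\mathfrak g$ into $V$ and is invertible on $V$. Hence $V=[\mathfrak g,\mathfrak g]$ and $\mathfrak g=\mathfrak a\oplus V$, where $\mathfrak a$ is the centraliser of $x$.

We have $[\mathfrak a,\mathfrak a]\subset\mathfrak a\cap V=0$, and $\mathfrak a$ preserves the eigenlines of $\operatorname{ad}x$ in $V_{\mathbb C}$. The last assertion holds because the weights are determined by their restrictions to $\mathfrak a$, and these add under brackets. ∎

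## 4. Proof of Theorem A

Suppose that $\mathfrak g$ is SKT. Since $\mathfrak g$ acts trivially on $\mathfrak g/\mathfrak h$, the four weights on $\mathfrak h$ have common kernel $\mathfrak h$. Their complex span is stable under conjugation, so it is the complexified annihilator of $\mathfrak h$. Together with unimodularity, this gives:

> **(W)** The four weights on $\mathfrak h$ sum to zero and span a two-dimensional space. In particular, at least three of them are nonzero.

### The case $J\mathfrak h\neq\mathfrak h$

Here $\mathfrak g=\mathfrak h+J\mathfrak h$. The forms annihilating $\mathfrak h$ are closed, so Lemma 1 gives one of them, $\alpha\ne0$, with $\alpha\circ J$ closed. Then $\alpha\circ J$ vanishes on $V=[\mathfrak g,\mathfrak g]$ but not on $\mathfrak h$. Thus $V\subsetneq\mathfrak h$.

The action on $\mathfrak h/V$ is trivial, so (W) forces $\dim V=3$. The three weights on $V$ sum to zero and span a plane. They are therefore pairwise independent. The sum of any two is minus the third, which is not a weight.

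By Lemma 3, $\mathfrak g=\mathfrak a\ltimes V$ with both factors abelian. The line $\mathfrak a\cap\mathfrak h$ acts diagonally with zero weights, so it is central. Hence $\mathfrak h=V\oplus(\mathfrak a\cap\mathfrak h)$ is abelian.

Consider the complex line $\mathfrak k=\mathfrak h\cap J\mathfrak h$, as in [FS1] and [BF]. For $x\in\mathfrak k$ and $y\in\mathfrak h$, the equation $N(y,x)=0$ reads
$$J[Jy,x]=[Jy,Jx].$$
Both brackets lie in $\mathfrak h$. So $\mathfrak g=\mathfrak h+J\mathfrak h$ preserves $\mathfrak k$ and acts on it by complex scalars, and two of the four weights on $\mathfrak h$ form a pair $\lambda,\bar\lambda$.

The four weights are distinct, so $\lambda\neq\bar\lambda$. Write $\lambda=-s+it$ with $s,t$ real forms. The weights on $V$ are then $-s\pm it$ and $2s$. By (W), $s$ and $t$ are coordinates on $\mathfrak a/(\mathfrak a\cap\mathfrak h)$. Therefore $\mathfrak g\cong\mathfrak g_2$.

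### The case $J\mathfrak h=\mathfrak h$

We first check that the centre $\mathfrak z\neq0$ of $\mathfrak h$ is $J$-invariant. Let $0\ne\zeta\in\mathfrak z$. By (1), $\operatorname{ad}J\zeta$ is complex-linear on $\mathfrak h\cong\mathbb C^2$. It is nilpotent and kills $\zeta$. If it were nonzero, its image would be $\mathbb C\zeta$, so $[x,J\zeta]=J\zeta$ for some $x\in\mathfrak h$. This is impossible because $\operatorname{ad}x$ is nilpotent. Thus $J\zeta\in\mathfrak z$, and Lemma 2(b) applies.

Suppose $\mathfrak z\neq\mathfrak h$. Then $\dim\mathfrak z=\dim\mathfrak h/\mathfrak z=2$, so the ideal $[\mathfrak h,\mathfrak h]$ of $\mathfrak g$ is a line. It lies in $\mathfrak z$ by nilpotency. A skew-symmetric map of a plane that preserves a line is zero. So both weights on $\mathfrak z$ vanish, contradicting (W).

Hence $\mathfrak h=\mathfrak z\cong\mathbb C^2$, and $\mathfrak g$ acts on it by commuting skew-Hermitian matrices. The weights are $\pm is,\pm it$ for real forms $s,t$, which are independent by (W). Lemma 3 with $V=\mathfrak h$ gives $\mathfrak g\cong\mathfrak g_1$.

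### Existence

Both algebras are unimodular, with nilradical $\ker f^5\cap\ker f^6$. On $\mathfrak g_1$ the $(1,0)$-forms satisfy
$$d(f^1+if^2)=i(f^1+if^2)\wedge f^5,\quad d(f^3+if^4)=i(f^3+if^4)\wedge f^6,\quad d(f^5+if^6)=0.$$
On $\mathfrak g_2$ they satisfy
$$d(f^1+if^5)=2f^{15},\quad d(f^2+if^3)=(f^2+if^3)\wedge(-f^5+if^6),\quad d(f^4+if^6)=0.$$
No $(0,2)$-components occur, so both structures are integrable.

On $\mathfrak g_1$ the form $\omega=f^{12}+f^{34}+f^{56}$ is closed. On $\mathfrak g_2$ we have $\omega=f^{15}+f^{23}+f^{46}$ and $d\omega=2f^{235}$. Hence $c=2f^{123}$ and $dc=4f^{1235}-4f^{1235}=0$. This proves Theorem A. ∎

## 5. Proof of Theorem B

We first prove the results of [EFV] and [AN] that [BF] quotes. Identity (4) and the induction on a $J$-invariant ideal come from [AN]. The existence of that ideal is due to Salamon [S]. The new step is to construct a closed form $\sigma$ that lets Lemma 2(a) finish the induction.

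**Proposition 4.** *The centre of a nilpotent SKT Lie algebra $\mathfrak n$ is $J$-invariant and contains $[\mathfrak n,\mathfrak n]$.*

*Proof.* **Step 1: a reduction.** If $J[\mathfrak n,\mathfrak n]$ is central, (2) gives $c([x,y],v,w)=-\langle[Jv,Jw],[x,y]\rangle$. Then (3) becomes
$$2\langle[x,Jx],[y,Jy]\rangle=|[x,y]|^2+|[x,Jy]|^2+|[Jx,y]|^2+|[Jx,Jy]|^2.\tag{4}$$
For central $y$ the left side vanishes, so $Jy$ is central. It therefore suffices to prove that $[\mathfrak n,\mathfrak n]+J[\mathfrak n,\mathfrak n]$ is central. We use induction on the dimension, starting from $\mathfrak n=0$.

**Step 2: a proper ideal.** Let $\mathfrak n^1=\mathfrak n\ne0$, $\mathfrak n^{k+1}=[\mathfrak n,\mathfrak n^k]$ and $W_k=\mathfrak n^k+J\mathfrak n^k$. The equation $N=0$ gives $[W_k,W_k]\subset W_{k+1}$. Take the last $k$ with $W_k=\mathfrak n$. Then $\mathfrak m=W_{k+1}$ is a proper $J$-invariant ideal containing $[\mathfrak n,\mathfrak n]$.

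By induction, the centre $\mathfrak z$ of $\mathfrak m$ is $J$-invariant and contains $[\mathfrak m,\mathfrak m]$. By Lemma 2(b), $\mathfrak n$ acts on $\mathfrak z$ by skew-symmetric maps. These maps are nilpotent, hence zero. So $\mathfrak z$ is central in $\mathfrak n$.

**Step 3: the action on $\mathfrak m/\mathfrak z$.** Let $\xi=\sum_j[e_j,Je_j]\in\mathfrak z$, where $(e_j)$ is a real basis of $\mathfrak m$. Define a $(1,1)$-form on $\mathfrak n$ by
$$\sigma(x,y)=\langle[x,y],\xi\rangle+\langle[Jx,Jy],\xi\rangle.$$
The first summand is exact. The second equals $-\iota_\xi c$ because $J\xi$ is central. It is closed by Cartan's formula, since $\xi$ is central and $dc=0$. Thus $d\sigma=0$.

Also $\sigma(\mathfrak z,\mathfrak n)=0$. Identity (4), applied in $\mathfrak m$, shows that $\sigma(y,Jy)>0$ for $y\in\mathfrak m\setminus\mathfrak z$. So $\sigma(\cdot,J\cdot)$ is a Hermitian inner product on $\mathfrak m/\mathfrak z$.

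For $u\in\mathfrak n$, let $A,B$ be the maps induced on $\mathfrak m/\mathfrak z$ by $\operatorname{ad}u$ and $\operatorname{ad}Ju$. They commute because $[u,Ju]\in\mathfrak m$. For $x,y\in\mathfrak m$, the equation $d\sigma(u,x,y)=0$ reads $\sigma(Ax,y)=\sigma(Ay,x)$. This says that $JA$ is symmetric for our inner product. By (1) and Lemma 2(a), $A$ is skew-symmetric. Being nilpotent, it is zero.

Thus $[\mathfrak n,\mathfrak m]\subset\mathfrak z$, and the Jacobi identity gives $[[\mathfrak n,\mathfrak n],\mathfrak m]=0$. Since $[\mathfrak n,\mathfrak n]\subset\mathfrak m$, this means $[\mathfrak n,\mathfrak n]\subset\mathfrak z$. As $\mathfrak z$ is $J$-invariant and central in $\mathfrak n$, the induction is complete. ∎

*Proof of Theorem B.* Let $\dim\mathfrak g=2n$.

**Part 1.** The tensor $N$ is skew and satisfies $N(Jx,y)=-JN(x,y)$. So it vanishes if and only if it vanishes on $\mathfrak h\times\mathfrak h$ and on $\{U\}\times\mathfrak h$. Now use (1).

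**Part 2.** Take a nonzero $(n,0)$-form $\Omega$ and write $d\Omega=\beta\wedge\Omega$, with $\beta$ of type $(0,1)$. Since $\Omega$ has constant norm, the Chern connection of the canonical bundle has connection form $\beta-\bar\beta$. So it suffices to show that $d\beta=0$.

For $Y\in\mathfrak g^{0,1}$, the definition of $d$ gives
$$\beta(Y)=-\operatorname{tr}\big(\operatorname{ad}Y\text{ on }\mathfrak g_{\mathbb C}/\mathfrak g^{0,1}\big).$$
This vanishes for $Y\in\mathfrak h^{0,1}$, because $\operatorname{ad}Y$ is then nilpotent. So $\beta$ vanishes on $\mathfrak h^{1,0}\oplus\mathfrak h^{0,1}\supset[\mathfrak g,\mathfrak g]$, and $d\beta=0$.

**Part 3.** On any unimodular Hermitian Lie algebra with orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$, every $1$-form $\theta$ satisfies
$$\theta\wedge d\omega^{n-1}=d\theta\wedge\omega^{n-1}=-\tfrac1n\,\theta\Big(\sum_j[e_j,Je_j]\Big)\,\omega^n.$$
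This gives the well-known criterion that the algebra is balanced exactly when $\sum_j[e_j,Je_j]=0$. It applies to both $\mathfrak g$ and $\mathfrak h$. For a basis adapted to $\mathfrak h\oplus\mathfrak h^\perp$, the two sums differ by $[U,JU]=0$.

**Part 4.** Apply Proposition 4 to $\mathfrak h$, and then Lemma 2(b). ∎

The proofs of parts 2 and 4 do not use the codimension. They apply to every solvable Hermitian Lie algebra with $J$-invariant nilradical.
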